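\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}}
\nc{\Z}{\mathbb{Z}}
\nc{\bk}{\mathbf{k}}
\nc{\g}{\mathfrak{g}}
\nc{\n}{\mathfrak{n}}
\nc{\fu}{\mathfrak{u}}
\nc{\cC}{\mathscr{C}}
\nc{\tC}{\widetilde{\mathscr{C}}}
\nc{\D}{\mathscr{D}}
\nc{\cR}{\mathcal{R}}
\nc{\cZ}{\mathcal{Z}}
\nc{\cS}{\mathcal{S}}
\nc{\cF}{\mathcal{F}}
\nc{\dM}{\mathsf{M}}
\nc{\dA}{\mathsf{A}}
\nc{\dC}{\mathsf{C}}
\nc{\sP}{\mathsf{P}}
\nc{\sQ}{\mathsf{Q}}
\nc{\sW}{\mathsf{W}}
\nc{\Ql}{\mathrm{Q}^{\mathrm{l}}}
\nc{\Qr}{\mathrm{Q}^{\mathrm{r}}}
\nc{\Rl}{\mathrm{R}^{\mathrm{l}}}
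\nc{\pl}{p^{\mathrm{l}}}
\nc{\pr}{p^{\mathrm{r}}}
\nc{\tp}{\mathsf{t}}
\nc{\la}{\lambda}
\nc{\La}{\Lambda}
\nc{\eps}{\varepsilon}
\nc{\vphi}{\varphi}
\nc{\one}{\mathbf{1}}
\nc{\gmod}{\text{-}\mathrm{gmod}}
\nc{\hconv}{\mathbin{\nabla}}
\nc{\epito}{\twoheadrightarrow}
\nc{\monoto}{\rightarrowtail}
\nc{\isoto}{\xrightarrow{\ \sim\ }}
\nc{\ang}[1]{\langle #1\rangle}
\nc{\id}{\mathrm{id}}
\nc{\rev}{\mathrm{rev}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}

\title[Rigidity and the twist]
{Rigidity and the twist for localized categories over quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a quiver Hecke algebra of arbitrary symmetrizable type, and let
$\tC_{w,v}$ be the localized category of $R$-modules attached to an open
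Richardson variety. We prove that $\tC_{w,v}$ is rigid, as conjectured by
Kashiwara, Kim, Oh and Park. We show that its left dual functor categorifies the
twist automorphism of Galashin and Lam, and we construct a monoidal equivalence
between $\tC_{w,v}$ and the reverse of $\tC_{w^{-1},v^{-1}}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a quiver Hecke algebra attached to a symmetrizable Kac--Moody algebra
$\g$, and let $v\le w$ be elements of the Weyl group. In \cite{KKOP18},
Kashiwara, Kim, Oh and Park defined monoidal categories $\cC_w$, $\cC_{*,v}$ and
$\cC_{w,v}=\cC_w\cap\cC_{*,v}$ of finite-dimensional graded $R$-modules. The
\emph{determinantial modules} $\dC_\la=\dM(w\la,v\la)$ are central in
$\cC_{w,v}$, and inverting them produces a category $\tC_{w,v}$. Its
Grothendieck ring quantizes the coordinate ring of the \emph{open Richardson
variety} $\cR_{w,v}$, in the form in which Leclerc described that ring
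\cite{Lec16}.

The case $v=\id$ is well understood. The category $\tC_w$ is left rigid
(\cite{KKOP21}). It is equivalent to the reverse of $\tC_{w^{-1}}$ and is
therefore rigid (\cite{KKOP22}). Its left dual functor corresponds to the quantum
twist automorphism of Kimura and Oya (\cite{KO21}, see \cite{KKOP21}).

For general $v$, the category $\tC_{w,v}$ is a localization of $\cC_{*,v}$ by
left braiders (\cite{KKOP22}) and a localization of $\cC_w$ by right braiders
(\cite{KKOP23}). Thus there are exact monoidal functors
\[
\Ql\colon\cC_{*,v}\to\tC_{w,v}\qquad\text{and}\qquad\Qr\colon\cC_w\to\tC_{w,v}.
\]
The second description was used in \cite{KKOP23} to prove that $\tC_{w,v}$ is
\emph{right} rigid. That paper conjectures that $\tC_{w,v}$ is rigid, and asks
for the relation between its duality and the twist maps of Richardson varieties.
In finite type one can exchange left and right by passing from $(w,v)$ to
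$(vw_0,ww_0)$, but an infinite Weyl group offers no such symmetry. More recent
work on $\cC_{w,v}$ has produced monoidal seeds in symmetric type
(\cite{Bi26,KKOP26}). To our knowledge, the conjecture and the question have
remained open.

\smallskip
In this paper, we extend all three properties of $\tC_w$ to $\tC_{w,v}$, for
every symmetrizable $\g$ and over every field.

We first prove that \emph{$\tC_{w,v}$ is rigid}, and we compute the duals of its
simple objects (Theorem~\ref{thm:rigid}). To a simple module $S$ over the
cyclotomic quotient $R^\la$ we attach modules $\rho_\la(S)\in\cC_{*,v}$ and
$\sigma_\la(S)\in\cC_w$, each of which is simple or zero. All simple modules of
these two categories arise in this way. For regular $\la$, the left dual functor
$\D^{-1}$ is given, up to a grading shift, by
\[
\D^{-1}\bigl(\Ql\rho_\la(S)\bigr)\simeq\dC_\la^{\circ-1}\circ\Qr\sigma_\la(S).
\]

We next show that \emph{$\D^{-1}$ categorifies the twist}: it acts on
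$\C[\cR_{w,v}]$ as the pull-back by an explicit automorphism $\tau_{w,v}$, which
in finite type is the right twist of Galashin and Lam \cite{GL22}
(Theorem~\ref{thm:twist}). It follows that the twist has a quantization
permuting the classes of simple objects (Corollary~\ref{cor:qtwist}).

Finally, we construct an \emph{equivalence of monoidal categories}
\[
\tC_{w,v}\simeq\bigl(\tC_{w^{-1},v^{-1}}\bigr)^{\rev}
\]
(Theorem~\ref{thm:inverse}). An anti-isomorphism between the corresponding
quantum Richardson varieties was obtained by Lenagan and Yakimov
\cite[Section 6]{LY19}. This last theorem, unlike the other two, uses the
reflection functors of \cite{KKOP25,Mu25}.

All three results rest on Theorem~\ref{thm:restriction}, which makes the two
localization theorems explicit: on Grothendieck rings at $q=1$, both $\Ql$ and
$\Qr$ are the restriction of functions to one subset $\cZ\simeq\cR_{w,v}$ of the
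unipotent group. Two earlier ideas enter its proof. Slicing double cosets is
Leclerc's method in \cite{Lec16}. Pairing the two matrix coefficients attached to
one vector of $V(\la)$ is, for $v=\id$, the mechanism of the twist in
\cite{KO21}, and its module-theoretic form in that case goes back to
\cite{KKOP21,KKOP22}.

\smallskip
Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:restriction} introduces $\rho_\la$ and $\sigma_\la$ and
describes $\Ql$ and $\Qr$ geometrically. Section~\ref{sec:properties} contains
the three main theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quiver Hecke algebras and R-matrices}
We follow the notation of \cite[Section 2]{KKOP23}. We fix a symmetrizable Cartan
datum with index set $I$, dominant weights $\sP_+$, positive root lattice
$\sQ_+=-\sQ_-$ and Weyl group $\sW$. A weight $\la\in\sP_+$ is \emph{regular} if
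$\ang{h_i,\la}>0$ for all $i$. Let $R(\beta)$ $(\beta\in\sQ_+)$ be the quiver
Hecke algebras over a field $\bk$, with any choice of parameters.

The category $R\gmod$ of finite-dimensional graded modules has the convolution
product $\circ$, the grading shift $q$ and the duality $\star$. An
$R(\beta)$-module has weight $-\beta$. Simple modules are absolutely simple and
have self-dual shifts, and
\begin{equation}\label{eq:star}
(M\circ N)^\star\simeq q^{(\wt M,\wt N)}N^\star\circ M^\star .
\end{equation}
A homomorphism $q^dM\to N$ is said to have degree $d$. \emph{We omit grading
shifts except where degrees are being computed.} We write $\Res_{*,\beta}$ for the
restriction from $R(\gamma+\beta)$ to $R(\gamma)\otimes R(\beta)$.

\begin{lem}[{\cite[Lemma 3.1]{KKKO15}, \cite[Lemma 3.1.5]{KKKO18}}]\label{lem:qr}
Let $M_1,M_2,M_3\in R\gmod$.
\begin{enumerate}[\rm(i)]
\item If submodules $K'\subset M_1\circ M_2$ and $K\subset M_2\circ M_3$ satisfy
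$K'\circ M_3\subset M_1\circ K$, then there is a submodule $N\subset M_2$ with
$K'\subset M_1\circ N$ and $N\circ M_3\subset K$.
\item Let $M_2$ be simple. If $L\to M_1\circ M_2$ and $M_2\circ M_3\to L'$ are
non-zero, then so is $L\circ M_3\to M_1\circ M_2\circ M_3\to M_1\circ L'$. The
same holds with the order of all products reversed.
\end{enumerate}
\end{lem}

A real simple module with an affinization is called \emph{affreal}. Let $M$ and
$N$ be simple, one of them affreal. Then $\HOM(M\circ N,N\circ M)$ is
one-dimensional. Its generator has degree $\La(M,N)$, and the image of the
generator is the simple head $M\hconv N$ of $M\circ N$
(\cite[Proposition 2.7]{KKOP23}).

\begin{lem}\label{lem:degree}
Let $T$, $X$, $C$ be self-dual simple modules with $C$ affreal, and let
$\eps\colon T\circ X\epito C$ have degree $a$. Let
$\eta\colon C\monoto X\circ T$ be its dual. Then the compositions
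\[
C\circ X\to X\circ T\circ X\to X\circ C,\qquad
T\circ C\to T\circ X\circ T\to C\circ T
\]
are non-zero, and $\La(C,X)=\La(T,C)=2a-(\wt T,\wt X)$.
\end{lem}
\begin{proof}
The compositions are non-zero by Lemma~\ref{lem:qr}\,(ii), and $\eta$ has degree
$a-(\wt T,\wt X)$ by \eqref{eq:star}.
\end{proof}

\subsection{The category $\cC_{w,v}$ and its localization}\label{subsec:loc}
For an $R(\beta)$-module $M$, set
\[
\mathrm{W}(M)=\{\gamma\mid e(\gamma,\beta-\gamma)M\ne0\},\qquad
\mathrm{W}^*(M)=\{\gamma\mid e(\beta-\gamma,\gamma)M\ne0\}.
\]
The full subcategories $\cC_w$ and $\cC_{*,v}$ of $R\gmod$ are defined by
$\mathrm{W}(M)\subset w\sQ_-$ and by $\mathrm{W}^*(M)\subset v\sQ_+$,
respectively. We fix $v\le w$. As in \cite{KKOP23}, we assume that every $s_i$
occurs in $w$; deleting the other indices does not change $\cC_{w,v}$.

For $\la\in\sP_+$, consider the determinantial modules
\[
\dM_\la=\dM(w\la,\la)\in\cC_w,\quad
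\dA_\la=\dM(v\la,\la)\in\cC_v,\quad
\dC_\la=\dM(w\la,v\la)\in\cC_{w,v}.
\]
They are self-dual and affreal, and $\dC_\la\circ\dC_\mu\simeq\dC_{\la+\mu}$. Put
$\beta=\la-v\la$. Then, with no grading shift,
\begin{equation}\label{eq:ResM}
\Res_{*,\beta}\dM_\la\simeq\dC_\la\otimes\dA_\la .
\end{equation}
For $X\in\cC_{*,v}$ and $M=\dM_\la$ or $\dA_\la$, the canonical maps
\begin{equation}\label{eq:ResX}
\begin{aligned}
X\circ\Res_{*,\beta}(M)&\to\Res_{*,\beta}(X\circ M),\\
\Res_{*,\beta}(M\circ X)&\to q^{(\beta,\wt X)}\Res_{*,\beta}(M)\circ X
\end{aligned}
\end{equation}
are isomorphisms (\cite[Lemma 4.1]{KKOP22}; see the proof of
\cite[Proposition 3.2]{KKOP23}).

The module $\dM_\la$ is a central object of $\cC_w$: there are isomorphisms
$\Rl_{\dM_\la}(Y)\colon\dM_\la\circ Y\to Y\circ\dM_\la$, natural in $Y\in\cC_w$
and compatible with convolution, and $\Rl_{\dM_\la}(\dM_\la)$ is a scalar. For
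simple modules $X\in R\gmod$ and $T\in\cC_w$, the module $\dM_\la\circ T$ is
simple, and
\begin{equation}\label{eq:LaM}
\La(\dM_\la,X)\le-(\wt X,w\la+\la),\qquad \La(T,\dM_\la)=(\wt T,w\la+\la)
\end{equation}
(\cite[Proposition 4.4, Corollary 5.10]{KKOP21}). Similarly, $\dC_\la$ carries
morphisms $\Rl_{\dC_\la}(X)\colon\dC_\la\circ X\to X\circ\dC_\la$ for
$X\in\cC_{*,v}$, which are isomorphisms for $X\in\cC_{w,v}$. The category
$\tC_{w,v}$ is the localization of $\cC_{w,v}$ at these central objects. We denote
a module in $\cC_{w,v}$ and its image in $\tC_{w,v}$ by the same letter.

The following theorem gathers \cite[Theorem 4.5]{KKOP22} and
\cite[Theorems 3.7 and 4.1, Proposition 3.8]{KKOP23}. The assertions on heads are
established in the proofs of Theorem 3.7 and Proposition 3.8 there, and the
universal property is that of \cite[Section 2]{KKOP21}.

\begin{thm}\label{thm:known}
The category $\tC_{w,v}$ is abelian and right rigid, and its tensor product is
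exact. The functor $\cC_{w,v}\to\tC_{w,v}$ extends to exact monoidal functors
$\Ql\colon\cC_{*,v}\to\tC_{w,v}$ and $\Qr\colon\cC_w\to\tC_{w,v}$ with the
following properties.
\begin{enumerate}[\rm(i)]
\item $\Ql$ is universal among the graded monoidal functors on $\cC_{*,v}$ which
make all objects $\dC_\la$ and all morphisms $\Rl_{\dC_\la}(X)$ invertible.
\item For a simple $X\in\cC_{*,v}$, we have $\Ql(X)\ne0$ if and only if
\[
\La(\dC_\mu,X)=-(\wt X,w\mu+v\mu)\quad\text{for all }\mu\in\sP_+ .
\]
In this case, for some $\mu$, the module $\dC_\mu\hconv X$ lies in $\cC_{w,v}$
and $\Ql$ sends $\dC_\mu\circ X\epito\dC_\mu\hconv X$ to an isomorphism.
\item If $T\in\cC_w$ is simple and $\Qr(T)\ne0$, then, for some $\mu$, the module
$T\hconv\dC_\mu$ lies in $\cC_{w,v}$ and $\Qr$ sends
$T\circ\dC_\mu\epito T\hconv\dC_\mu$ to an isomorphism.
\end{enumerate}
\end{thm}

Every object of $\tC_{w,v}$ has the form $\dC_\la^{\circ-1}\circ X$ with
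$X\in\cC_{w,v}$. For $X,Y\in\cC_{w,v}$, a morphism $Y\to X$ in $\tC_{w,v}$ is
represented by a homomorphism $\dC_\mu\circ Y\to X\circ\dC_\mu$, and the target is
simple if $X$ is. Hence simple modules of $\cC_{w,v}$ remain simple, and
non-isomorphic ones remain non-isomorphic (cf.\ \cite[Proposition 4.8]{KKOP21}).
Thus all objects of $\tC_{w,v}$ have finite length, and $K(\tC_{w,v})$ is the
localization of $K(\cC_{w,v})$ at the classes $[\dC_\la]$. By (ii) and (iii),
$\Ql$ and $\Qr$ send a simple module to a simple object or to zero.

We write $K_\C$ for a complexified Grothendieck ring specialized at $q=1$. The
simple objects, taken up to shift, form a basis of it.

\subsection{Characters and cyclotomic quotients}\label{subsec:char}
Let $\g=\n_-\oplus\mathfrak h\oplus\n_+$ be the complex Kac--Moody algebra. Let
$G$ be the minimal Kac--Moody group, with its subgroups $H$, $N_\pm$, $B=HN_+$
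and $B_-=HN_-$ (\cite{PK83,Ku02}). We use the Bruhat and Birkhoff decompositions
of $G$, and the unique factorizations
\[
N_\pm=(N_\pm\cap\dot xN_+\dot x^{-1})\,(N_\pm\cap\dot xN_-\dot x^{-1})
\qquad(x\in\sW),
\]
which hold in either order. Here $\dot x$ is the product of the elements
$\dot s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$ along a reduced word of $x$. Let $\tp$ be
the anti-involution of $U(\g)$ and of $G$ which exchanges $e_i$ and $f_i$ and
fixes the Cartan part. Then $\dot x^\tp=\dot x^{-1}$.

Let $V(\la)$ be the irreducible module with highest weight vector $u_\la$, and put
$u_{x\la}=\dot xu_\la$. It has a non-degenerate symmetric form with
$(u_\la\,|\,u_\la)=1$ and $(ga\,|\,b)=(a\,|\,g^\tp b)$. For a fixed $\beta$, the
map $U(\n_-)_{-\beta}\to V(\la)$, $u\mapsto uu_\la$, is injective for $\la\gg0$,
that is, when all $\ang{h_i,\la}$ are large.

For $M\in R\gmod$, define
\[
\chi_M(f_{\nu_1}\cdots f_{\nu_k})=\dim_\bk e(\nu_1,\dots,\nu_k)M .
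\]
By \cite{KL09,KL11}, $\chi$ identifies $K_\C(R\gmod)$ with the graded dual of
$U(\n_-)$, which is a polynomial ring. An element $n\in N_-$ is a product of
exponentials, and so defines a group-like series $\hat n$ in the completion of
$U(\n_-)$; it is the unique series acting on every $V(\la)$ as $n$ does. We put
$\chi_M(n)=\chi_M(\hat n)$. This embeds $K_\C(R\gmod)$ in the ring of functions on
$N_-$, as one sees by differentiating products of the $\exp(tf_i)$.

Let $R^\la(\beta)$ be the quotient of $R(\beta)$ by the ideal generated by the
$x_k^{\ang{h_{\nu_k},\la}}e(\nu)$, where $k$ is the height of $\beta$. The functor
$E_i=e(\alpha_i,*)(-)$ on $R^\la\gmod$ has a left adjoint $F_i$. By \cite{KK12},
these functors are exact, and there is an isomorphism
\[
K_\C(R^\la\gmod)\isoto V(\la),\qquad [S]\mapsto\ang S,\qquad\ang{\one}=u_\la,
\]
under which they act as $e_i$ and $f_i$. The simple module $\dM(x\la,\la)$ is
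obtained from $\one$ by divided powers of the $F_i$ (\cite[Section 3.3]{KKOP21}).
So it is projective over $R^\la$, and its class is $u_{x\la}$. Since
$\dim V(\la)_{x\la}=1$, the algebra $R^\la(\la-x\la)$ is a matrix algebra with
simple module $\dM(x\la,\la)$.

\section{$\Ql$ and $\Qr$ as restrictions of functions}\label{sec:restriction}

\subsection{Two functors on cyclotomic modules}
For $S\in R^\la(\beta)\gmod$, define $R$-modules
\begin{align*}
\rho_\la(S)&=\HOM_{R(\la-v\la)}\bigl(\dA_\la,\Res_{*,\la-v\la}S\bigr),\\
\sigma_\la(S)&=\HOM_{R(\beta)}\bigl(S,\Res_{*,\beta}\dM_\la\bigr).
\end{align*}
They are zero if the weights do not allow the restriction. Since
$R^\la(\la-v\la)$ is a matrix algebra, and by adjunction, we have
\begin{equation}\label{eq:adj}
\begin{aligned}
\Res_{*,\la-v\la}S&\simeq\rho_\la(S)\otimes\dA_\la,\\
\HOM(N,\sigma_\la(S))&\simeq\HOM(N\circ S,\dM_\la).
\end{aligned}
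\end{equation}
In particular $\rho_\la(\dM_\la)\simeq\dC_\la$.

\begin{prop}\label{prop:rhosigma}
Let $S$ be a simple $R^\la$-module.
\begin{enumerate}[\rm(i)]
\item For $u\in U(\n_-)$, and hence also for $u\in N_-$, we have
\[
\chi_{\rho_\la(S)}(u)=\bigl(\ang S\,\big|\,u\,u_{v\la}\bigr),\qquad
\chi_{\sigma_\la(S)}(u)=\bigl(\ang S\,\big|\,u^\tp u_{w\la}\bigr).
\]
\item We have $\rho_\la(S)\in\cC_{*,v}$ and $\sigma_\la(S)\in\cC_w$, and each of
them is simple or zero.
\item Conversely, let $X\in\cC_{*,v}$ and $T\in\cC_w$ be simple. For $\la\gg0$,
there are simple $R^\la$-modules $S'$ and $S''$ with $X\simeq\rho_\la(S')$ and
$T\simeq\sigma_\la(S'')$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $u=f_{\nu_1}\cdots f_{\nu_k}$ have the relevant weight. The dimension of
$e(\nu)\rho_\la(S)$ is the multiplicity of $\dA_\la$ in
$E_{\nu_k}\cdots E_{\nu_1}S$, which is $(u^\tp\ang S\,|\,u_{v\la})$. Next,
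\[
e(\nu)\sigma_\la(S)=\HOM(S,E_{\nu_k}\cdots E_{\nu_1}\dM_\la)
\simeq\HOM(F_{\nu_1}\cdots F_{\nu_k}S,\dM_\la).
\]
As $R^\la(\la-w\la)$ is a matrix algebra, this space has dimension
$(u\ang S\,|\,u_{w\la})$.

\smallskip\noindent
(ii) If $\gamma\in\mathrm{W}^*(\rho_\la(S))$, then $v\la-\gamma$ is a weight of
$V(\la)$ by (i). So is $\la-v^{-1}\gamma$, whence $\gamma\in v\sQ_+$. Thus
$\rho_\la(S)\in\cC_{*,v}$. A simple submodule $X\subset\rho_\la(S)$ gives an
epimorphism $X\circ\dA_\la\epito S$. By \eqref{eq:ResX}, it restricts to
$X\otimes\dA_\la\epito\rho_\la(S)\otimes\dA_\la$. Hence $\rho_\la(S)$ is simple or
zero.

Put $Y=\sigma_\la(S)$ and $M=\dM_\la$. Since
$\mathrm{W}(Y)\subset\mathrm{W}(M)$, we have $Y\in\cC_w$. Suppose that $Y\ne0$,
and take a simple submodule $T\subset Y$. By \eqref{eq:adj}, the evaluation
$Y\circ S\to M$ is non-zero on $N\circ S$ for every non-zero submodule
$N\subset Y$. The dual of its restriction to $T\circ S$ is a monomorphism
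$M\monoto S\circ T$. Let $K$ be the kernel of the composition
\[
Y\circ M\to Y\circ S\circ T\to M\circ T .
\]
By Lemma~\ref{lem:qr}\,(ii), $K$ contains no $N\circ M$ with $0\ne N\subset Y$.

Set $K'=\Rl_M(Y)^{-1}(K)\subset M\circ Y$. The isomorphism $\Rl_M(Y\circ M)$ maps
$M\circ K$ onto $K\circ M$ by naturality. It is a scalar multiple of
$\Rl_M(Y)\circ M$, so it also maps $K'\circ M$ onto $K\circ M$. Hence
$K'\circ M=M\circ K$. Lemma~\ref{lem:qr}\,(i) gives $N\subset Y$ with
$K'\subset M\circ N$ and $N\circ M\subset K$. Then $N=0$, and so $K=0$. Thus
$Y\circ M$ embeds in the simple module $M\circ T$, and $Y$ is simple.

\smallskip\noindent
(iii) For $x\in\sW$ and $\mathfrak a=\n_\pm$, the PBW theorem gives
\begin{equation}\label{eq:PBW}
U(\mathfrak a)=U(\mathfrak a\cap x\n_-)\oplus U(\mathfrak a)(\mathfrak a\cap x\n_+).
\end{equation}
The map $u\mapsto u\,u_{x\la}$ kills the second summand. On a fixed weight space
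of the first summand it is injective for $\la\gg0$, because
$\dot x^{-1}u\,u_{x\la}=(\Ad(\dot x^{-1})u)\,u_\la$.

Take $\mathfrak a=\n_-$ and $x=v$. If $-\gamma$ is a root of $\n_-\cap v\n_+$,
then $\gamma\notin v\sQ_+$, and so $\gamma\notin\mathrm{W}^*(X)$. Hence $\chi_X$
kills the second summand. For $\la\gg0$, there is therefore $b\in V(\la)$ with
$\chi_X(u)=(b\,|\,u\,u_{v\la})$. Expanding $b$ in the classes of simple modules,
we see that $\chi_X$ is a linear combination of the $\chi_{\rho_\la(S')}$. By (ii)
and the linear independence of simple characters, $X$ is one of the
$\rho_\la(S')$.

For $T$, take $\mathfrak a=\n_+$ and $x=w$. A root of $\n_+\cap w\n_+$ does not
belong to $\mathrm{W}(T)$, so the linear form $u\mapsto\chi_T(u^\tp)$ kills the
second summand. We conclude in the same way.
\end{proof}

\subsection{Non-vanishing under localization}

\begin{lem}\label{lem:defect}
Let $X\in\cC_{*,v}$ be simple. Then the function
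\[
d_X(\mu)=-(\wt X,w\mu+v\mu)-\La(\dC_\mu,X)\qquad(\mu\in\sP_+)
\]
is additive and non-negative.
\end{lem}

\begin{proof}
The composition of R-matrices
\[
\dC_\mu\circ\dC_{\mu'}\circ X\to\dC_\mu\circ X\circ\dC_{\mu'}
\to X\circ\dC_\mu\circ\dC_{\mu'}
\]
is non-zero by Lemma~\ref{lem:qr}\,(ii). This gives the additivity.

Let $(\widehat M,z)$ be an affinization of $\dM_\mu$. The renormalized R-matrix
$\widehat M\circ X\to X\circ\widehat M$ is $\bk[z]$-linear of degree
$\La(\dM_\mu,X)$. It is injective, since its source is free over $\bk[z]$ and it
becomes an isomorphism when $z$ is inverted (\cite[Section 2]{KP18}).

Put $\beta=\mu-v\mu$ and $\widehat N=\Res_{*,\beta}\widehat M$. Then $\widehat N$
is free over $\bk[z]$, and $\widehat N/z\widehat N\simeq\dC_\mu\otimes\dA_\mu$. By
exactness, the maps \eqref{eq:ResX} are isomorphisms for each
$M=\widehat M/z^k\widehat M$, and hence, degree by degree, for $M=\widehat M$.
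Applying $\Res_{*,\beta}$ to the R-matrix, we obtain an injective $\bk[z]$-linear
homomorphism $\widehat N\circ X\to X\circ\widehat N$ of degree
$\La(\dM_\mu,X)+(\beta,\wt X)$.

Divide it by the largest possible power of $z$, which does not raise the degree,
and set $z=0$. The result is a non-zero homomorphism
$(\dC_\mu\circ X)\otimes\dA_\mu\to(X\circ\dC_\mu)\otimes\dA_\mu$. Together with
\eqref{eq:LaM}, this gives
\[
\La(\dC_\mu,X)\le\La(\dM_\mu,X)+(\mu-v\mu,\wt X)\le-(\wt X,w\mu+v\mu).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:pair}
Let $\la$ be regular, and let $S$ be a simple $R^\la$-module such that
$X=\rho_\la(S)$ and $T=\sigma_\la(S)$ are both non-zero. Then there are
epimorphisms
\[
T\circ X\epito\dC_\la\ \text{ in }R\gmod,\qquad
\Qr(T)\circ\Ql(X)\epito\dC_\la\ \text{ in }\tC_{w,v}.
\]
In particular, $\Ql(X)\ne0$ and $\Qr(T)\ne0$.
\end{prop}

\begin{proof}
We take $S$ self-dual. Then $X$ is self-dual by \eqref{eq:adj}. We shift $T$ so
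that it is self-dual, and write $\sigma_\la(S)=q^aT$. The evaluation embeds
$q^aT\otimes S$ in a restriction of $\dM_\la$. Restricting further and using
\eqref{eq:ResM} and \eqref{eq:adj}, we embed $q^aT\otimes X$ in a restriction of
$\dC_\la$. Thus there are epimorphisms
\[
T\circ S\epito\dM_\la\qquad\text{and}\qquad T\circ X\epito\dC_\la
\]
of the same degree $a$. Apply Lemma~\ref{lem:degree} to both. Since
$\wt S-\wt X=v\la-\la$, we get from \eqref{eq:LaM}
\[
\La(\dC_\la,X)=\La(T,\dM_\la)+(\wt T,v\la-\la)=(\wt T,w\la+v\la).
\]
The weight $\wt T+\wt X=w\la-v\la$ is orthogonal to $w\la+v\la$. Hence
$d_X(\la)=0$.

For $\mu\in\sP_+$, we have $k\la-\mu\in\sP_+$ for large $k$, because $\la$ is
regular. Lemma~\ref{lem:defect} then gives $0\le d_X(\mu)\le k\,d_X(\la)=0$. By
Theorem~\ref{thm:known}\,(ii), $\Ql(X)\ne0$, and for some $\mu$ the module
$X'=\dC_\mu\hconv X$ lies in $\cC_{w,v}$ and is isomorphic to
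$\Ql(X)\circ\dC_\mu$ in $\tC_{w,v}$.

The module $X'$ is a submodule of $X\circ\dC_\mu$. The composition
\[
T\circ X'\to T\circ X\circ\dC_\mu\to\dC_\la\circ\dC_\mu
\]
is non-zero by Lemma~\ref{lem:qr}\,(ii). Its target is simple, so it is an
epimorphism between objects of $\cC_w$. Apply $\Qr$ and cancel $\dC_\mu$.
\end{proof}

\subsection{Open Richardson varieties}
Let $\cR_{w,v}=(B\dot wB\cap B_-\dot vB)/B$, with its reduced structure as a
subvariety of the Schubert variety of $w$. Set
\begin{gather*}
N'=N_-\cap\dot wN_-\dot w^{-1},\qquad N''=N_-\cap\dot vN_+\dot v^{-1},\\
\Omega=\{n\in N_-\mid\dot w^{-1}n\dot v\in N_-HN_+\},\\
\cZ=\{n\in N_-\mid n\dot vB\in\cR_{w,v}\ \text{and}\ n^\tp\dot wB\in\cR_{w,v}\}.
\end{gather*}

\begin{lem}\label{lem:slice}
The multiplication $N'\times\cZ\times N''\to\Omega$ is bijective. So are the maps
\[
\pl,\pr\colon\cZ\to\cR_{w,v},\qquad\pl(n)=n\dot vB,\qquad\pr(n)=n^\tp\dot wB .
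\]
\end{lem}

\begin{proof}
For $n\in\Omega$, there is a unique factorization
\begin{equation}\label{eq:gauss}
\dot w^{-1}n\dot v=y_1\,y_2\,h\,x_1\,x_2
\end{equation}
with $h\in H$ and
\begin{alignat*}{2}
y_1&\in N_-\cap\dot w^{-1}N_-\dot w,&\qquad y_2&\in N_-\cap\dot w^{-1}N_+\dot w,\\
x_1&\in N_+\cap\dot v^{-1}N_+\dot v,&\qquad x_2&\in N_+\cap\dot v^{-1}N_-\dot v.
\end{alignat*}
We have $\dot w^{-1}B\dot wB=(N_-\cap\dot w^{-1}N_+\dot w)B$ and
$\dot v^{-1}B_-\dot vB=(N_-\cap\dot v^{-1}N_-\dot v)B$. Hence, for $n\in N_-$,
\begin{align*}
n\dot vB\in\cR_{w,v}&\iff n\in\Omega\text{ and }y_1=1,\\
n^\tp\dot wB\in\cR_{w,v}&\iff n\in\Omega\text{ and }x_2=1.
\end{align*}
Left multiplication of $n$ by $N'$ changes only $y_1$, simply transitively. Right
multiplication by $N''$ does the same to $x_2$. This proves the first assertion,
and shows that the two conditions above define $\cZ N''$ and $N'\cZ$. The second
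assertion follows, because $N''$ is the stabilizer of $\dot vB$ in $N_-$ and
$(N')^\tp$ is the stabilizer of $\dot wB$ in $N_+$.
\end{proof}

The ring isomorphism below is the Kac--Moody form of \cite[Theorem 2.12]{Lec16}.
What we add is the description of $\Ql$ and $\Qr$.

\begin{thm}\label{thm:restriction}
There is an algebra isomorphism $K_\C(\tC_{w,v})\isoto\C[\cR_{w,v}]$,
$[Z]\mapsto\vphi_Z$, such that
\begin{equation}\label{eq:restriction}
\vphi_{\Ql(X)}(n\dot vB)=\chi_X(n)\qquad\text{and}\qquad
\vphi_{\Qr(T)}(n\dot vB)=\chi_T(n)
\end{equation}
for all $X\in\cC_{*,v}$, $T\in\cC_w$ and $n\in\cZ$. The first equality holds for
every $n\in N_-$ with $n\dot vB\in\cR_{w,v}$.
\end{thm}

\begin{proof}
(a) We first construct $\vphi$. The group $N''$ fixes $u_{v\la}$, and $(N')^\tp$
fixes $u_{w\la}$. By Proposition~\ref{prop:rhosigma}, $\chi_X$ is therefore right
$N''$-invariant for $X\in\cC_{*,v}$, and $\chi_T$ is left $N'$-invariant for
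$T\in\cC_w$. In particular, the last sentence of the theorem follows from the
rest.

The function $\chi_{\dC_\la}(n)=(u_\la\,|\,\dot w^{-1}n\dot v\,u_\la)$ has no zero
on $\Omega$. For regular $\la$ it vanishes outside $\Omega$, by the Birkhoff
decomposition. Suppose that $f\in K_\C(\cC_{w,v})$ vanishes on $\cZ$. Then it
vanishes on $\Omega=N'\cZ N''$, so $f\chi_{\dC_\la}=0$ and $f=0$. Hence
restriction to $\cZ$, followed by the identification $\pl$, extends to an
injective homomorphism $\vphi$ from $K_\C(\tC_{w,v})$ to the ring of functions on
$\cR_{w,v}$. It satisfies \eqref{eq:restriction} for modules in $\cC_{w,v}$.

\smallskip\noindent
(b) For a simple $R^\la$-module $S$, we claim that
\begin{equation}\label{eq:vanish}
\sigma_\la(S)=0\ \Longrightarrow\ \chi_{\rho_\la(S)}|_\cZ=0,\qquad
\rho_\la(S)=0\ \Longrightarrow\ \chi_{\sigma_\la(S)}|_\cZ=0 .
\end{equation}
Indeed, for $n\in\cZ$ we have $n\,u_{v\la}\in U(\n_+)u_{w\la}$ and
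$n^\tp u_{w\la}\in U(\n_-)u_{v\la}$. By Proposition~\ref{prop:rhosigma}\,(i),
$\sigma_\la(S)=0$ means that $\ang S$ is orthogonal to the first of these
subspaces, and $\rho_\la(S)=0$ means that it is orthogonal to the second.

Let $X\in\cC_{*,v}$ be simple with $\Ql(X)=0$. Write $X\simeq\rho_\la(S)$ with
$\la$ regular. Proposition~\ref{prop:pair} forces $\sigma_\la(S)=0$, so that
$\chi_X|_\cZ=0$. By exactness, the character of every module killed by $\Ql$
vanishes on $\cZ$.

Now let $X$ be simple with $\Ql(X)\ne0$, and take $X'=\dC_\mu\hconv X\in\cC_{w,v}$
as in Theorem~\ref{thm:known}\,(ii). The kernel of $\dC_\mu\circ X\epito X'$ is
killed by $\Ql$. Hence $\chi_{\dC_\mu}\chi_X=\chi_{X'}$ on $\cZ$, while
$\vphi_{\dC_\mu}\vphi_{\Ql(X)}=\vphi_{X'}$. This proves the first equality in
\eqref{eq:restriction}. The second is proved in the same way: write a simple $T$
as $\sigma_\la(S)$, and use the second implication in \eqref{eq:vanish} and
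Theorem~\ref{thm:known}\,(iii).

\smallskip\noindent
(c) It remains to find the image of $\vphi$. By (b) and
Proposition~\ref{prop:rhosigma}, the image is generated by the regular functions
\[
gB\mapsto\frac{(b\,|\,gu_\la)}{(u_{v\la}\,|\,gu_\la)},\qquad
gB\mapsto\frac{(u_{v\la}\,|\,gu_\la)}{(u_{w\la}\,|\,gu_\la)}
\qquad(\la\in\sP_+,\ b\in V(\la)).
\]
For regular $\la$, the map $gB\mapsto[gu_\la]$ is a closed embedding of the
Schubert variety of $w$ into $\mathbb P(U(\n_+)u_{w\la})$
(\cite[Chapters 7, 8]{Ku02}). Consider the affine open set of points $[a]$ of this
projective space with $(u_{v\la}\,|\,a)(u_{w\la}\,|\,a)\ne0$. There, $\cR_{w,v}$
is cut out of the Schubert variety by the linear condition
$a\in U(\n_-)u_{v\la}$, and so it is closed. Hence the functions above generate
$\C[\cR_{w,v}]$.
\end{proof}

An object $Z\in\tC_{w,v}$ is zero if and only if $\vphi_Z=0$. Hence
Proposition~\ref{prop:pair}, \eqref{eq:restriction} and \eqref{eq:vanish} give the
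following.

\begin{coro}\label{cor:kernel}
Let $\la$ be regular and let $S$ be a simple $R^\la$-module. Then the following
conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item $\rho_\la(S)\ne0$ and $\sigma_\la(S)\ne0$,
\item $\Ql\rho_\la(S)\ne0$,
\item $\Qr\sigma_\la(S)\ne0$.
\end{enumerate}
\end{coro}

\section{Properties of $\tC_{w,v}$}\label{sec:properties}

\subsection{Rigidity}
As in \cite{KKOP23}, the right dual $\D X$ comes with morphisms
$X\otimes\D X\to\one$ and $\one\to\D X\otimes X$, and $X$ is then a left dual of
$\D X$. The next lemma is a case of a result of Etingof and Penneys
\cite[Section 4]{EP24}; see also \cite[Theorem A.2]{SY26}. We include a short
proof under our hypotheses.

\begin{lem}\label{lem:ext}
Let $\mathcal T$ be a right rigid abelian monoidal category with exact tensor
product, whose objects have finite length. If every simple object has a left dual,
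then $\mathcal T$ is rigid.
\end{lem}

\begin{proof}
The isomorphisms $\Hom(A,\D X)\simeq\Hom(X\otimes A,\one)$ and
$\Hom(\D X,A)\simeq\Hom(\one,A\otimes X)$ show that $\D$ is exact. It is fully
faithful, as in any right rigid category. Its essential image contains the simple
objects, so it suffices to show that this image is closed under extensions.

Let $0\to\D X\to E\to\D Y\to0$ be exact, with class $\xi$. Adjoint pairs of exact
functors induce isomorphisms of Yoneda groups
\[
\Ext^1(X,Y)\simeq\Ext^1(\one,\D X\otimes Y)\simeq\Ext^1(\D Y,\D X),
\]
which are natural in $Y$. Let $0\to Y\xrightarrow{j}Z\to X\to0$ correspond to
$\xi$. Its push-out along $j$ splits, so the pull-back of $\xi$ along $\D j$
splits. Thus $\D j\colon\D Z\to\D Y$ lifts to $E$. The resulting morphism
$\D X\oplus\D Z\to E$ is an epimorphism, and its kernel is isomorphic to
$\operatorname{Ker}\D j\simeq\D X$. Hence $E$ is the cokernel of $\D f$ for some
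$f\colon X\oplus Z\to X$, and $E\simeq\D(\operatorname{Ker}f)$.
\end{proof}

\begin{thm}\label{thm:rigid}
The monoidal category $\tC_{w,v}$ is rigid. For every regular $\la\in\sP_+$ and
every simple $R^\la$-module $S$, we have, up to a grading shift,
\begin{equation}\label{eq:dual}
\D^{-1}\bigl(\Ql\rho_\la(S)\bigr)\simeq\dC_\la^{\circ-1}\circ\Qr\sigma_\la(S).
\end{equation}
\end{thm}

\begin{proof}
Invertible objects have left duals. By Theorem~\ref{thm:known} and
Lemma~\ref{lem:ext}, rigidity thus follows once every simple $X\in\cC_{w,v}$ has a
left dual in $\tC_{w,v}$.

Write $X\simeq\rho_\la(S)$ with $\la$ regular, and put $C=\dC_\la$. Since
$\Ql(X)\ne0$, Corollary~\ref{cor:kernel} shows that $T=\sigma_\la(S)\ne0$.
Proposition~\ref{prop:pair} and Lemma~\ref{lem:degree} give morphisms
$\eps\colon T\circ X\to C$ and $\eta\colon C\to X\circ T$ in $\cC_w$ such that the
composition
\[
f\colon C\circ X\to X\circ T\circ X\to X\circ C
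\]
is non-zero. Its source and target are simple, so $f$ is an isomorphism.

Apply $\Qr$, set $L=C^{\circ-1}\circ\Qr(T)$, and choose an isomorphism
$c\colon C^{\circ-1}\circ X\to X\circ C^{\circ-1}$. We obtain morphisms
\begin{align*}
\eps'&\colon L\circ X\xrightarrow{\ \eps\ }C^{\circ-1}\circ C\simeq\one,\\
\eta'&\colon\one\simeq C^{\circ-1}\circ C\xrightarrow{\ \eta\ }
C^{\circ-1}\circ X\circ\Qr(T)\xrightarrow{\ c\ }X\circ L .
\end{align*}
The morphisms $c$ and $\eps$ act on disjoint tensor factors. Hence the composition
$X\to X\circ L\circ X\to X$ defined by $\eta'$ and $\eps'$ equals
\[
X\simeq C^{\circ-1}\circ C\circ X\xrightarrow{\ f\ }C^{\circ-1}\circ X\circ C
\xrightarrow{\ c\ }X\circ C^{\circ-1}\circ C\simeq X,
\]
which is an isomorphism. Shift $L$ so that $\eps'$ has degree zero. Then so does
$\eta'$, since $X$ is not isomorphic to a non-trivial shift of itself. In an
idempotent complete additive monoidal category, the existence of such a pair
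$(\eps',\eta')$ implies that $X$ has a left dual
(\cite[Proposition 4.2]{KKOP23}). Therefore $\tC_{w,v}$ is rigid.

By Corollary~\ref{cor:kernel}, the two sides of \eqref{eq:dual} are both zero or
both simple. In the latter case, the second epimorphism of
Proposition~\ref{prop:pair} gives by adjunction a non-zero morphism from the
right-hand side to the left-hand side.
\end{proof}

\subsection{The twist automorphism}
By Lemma~\ref{lem:slice}, we have a bijection
\[
\tau_{w,v}=\pr\,(\pl)^{-1}\colon\cR_{w,v}\to\cR_{w,v},\qquad
n\dot vB\mapsto n^\tp\dot wB\quad(n\in\cZ).
\]

For $\g$ of finite type, Galashin and Lam defined the \emph{right twist} in
\cite[Section 2]{GL22}. They work in $G/B_-$, and we transport their definition to
$G/B$ by the automorphism of $G$ exchanging $\exp(te_i)$ and $\exp(tf_i)$. It then
reads as follows. For $g\in N_-\dot v\cap B\dot wB$, let $y$ be the
$N_-$-component of $g^\tp\dot w\in N_-HN_+$, and let $g'$ be the unique element of
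$N_-\dot v\cap\dot vN_-$ in the coset $B\dot vy$. The right twist sends $gB$ to
$g'B$.

\begin{thm}\label{thm:twist}
The map $\tau_{w,v}$ is an automorphism of the variety $\cR_{w,v}$, and
\[
\vphi_{\D^{-1}Z}=\tau_{w,v}^*\,\vphi_Z\qquad\text{for every }Z\in\tC_{w,v}.
\]
If $\g$ is of finite type, then $\tau_{w,v}$ is the right twist of Galashin and
Lam.
\end{thm}

\begin{proof}
Both sides of the formula define algebra homomorphisms on the commutative ring
$K_\C(\tC_{w,v})$. So we may assume that $Z=X$ is a simple module in $\cC_{w,v}$.
Write $X\simeq\rho_\la(S)$ with $\la$ regular.

Let $n,n'\in\cZ$ satisfy $n^\tp\dot wB=n'\dot vB$. Then
$n^\tp u_{w\la}=t\,n'u_{v\la}$ for a scalar $t$, and pairing with $u_{v\la}$ gives
$t=\chi_{\dC_\la}(n)$. By \eqref{eq:dual}, \eqref{eq:restriction} and
Proposition~\ref{prop:rhosigma}\,(i),
\begin{align*}
\vphi_{\D^{-1}X}(n\dot vB)&=t^{-1}\chi_{\sigma_\la(S)}(n)
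=t^{-1}\bigl(\ang S\,\big|\,n^\tp u_{w\la}\bigr)\\
&=\bigl(\ang S\,\big|\,n'u_{v\la}\bigr)=\vphi_X(n'\dot vB).
\end{align*}
This proves the formula. Since $\D^{-1}$ is an anti-equivalence, $\tau_{w,v}^*$ is
an automorphism of $\C[\cR_{w,v}]$. The variety $\cR_{w,v}$ is affine, so
$\tau_{w,v}$ is biregular.

For the last assertion, take $g=n\dot v$ with $n\in\cZ$. By \eqref{eq:gauss}, we
have $g^\tp\dot w=\dot v^{-1}n^\tp\dot w=x_1^\tp\,h\,y_2^\tp$, so that $y=x_1^\tp$.
The element $\dot vx_1^\tp$ already lies in $N_-\dot v\cap\dot vN_-$. Hence
$g'B=\dot vx_1^\tp B=n^\tp\dot wB$.
\end{proof}

\begin{coro}\label{cor:qtwist}
There is a $\Z[q^{\pm1}]$-algebra automorphism of $K(\tC_{w,v})$ which permutes the
classes of simple objects and specializes to $\tau_{w,v}^*$ at $q=1$.
\end{coro}

\begin{proof}
By \eqref{eq:star}, the map $[X]\mapsto q^{-(\wt X,\wt X)/2}[X^\star]$ is an
anti-automorphism of $K(\cC_{w,v})$ which inverts $q$. It multiplies the class of
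each simple module by a power of $q$. Hence it extends to $K(\tC_{w,v})$ with the
same property, and it is the identity at $q=1$. Compose it with the
anti-automorphism induced by $\D^{-1}$, which also inverts $q$.
\end{proof}

If $R$ is symmetric and $\bk$ has characteristic zero, the self-dual simple modules
correspond to the upper global basis (\cite{R12,VV11}). The twist then permutes the
localized upper global basis up to powers of $q$. For $v=\id$, this is due to
Kimura and Oya \cite{KO21}.

\subsection{Relation between $\tC_{w,v}$ and $\tC_{w^{-1},v^{-1}}$}
Let ${}_i\cC$ and $\cC_i$ be the categories of modules $M\in R\gmod$ with
$\alpha_i\notin\mathrm{W}(M)$ and with $\alpha_i\notin\mathrm{W}^*(M)$,
respectively. The following theorem is due to Kato \cite{Kato20} in symmetric type
and characteristic zero.

\begin{thm}[\cite{KKOP25,Mu25}]\label{thm:refl}
There is an equivalence of graded monoidal categories
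$\cS_i\colon{}_i\cC\isoto\cC_i$ which induces Lusztig's braid symmetry $T_i$ under
the identification $\mathbb Q(q)\otimes K(R\gmod)\simeq U_q^-(\g)$.
\end{thm}

We need its effect on characters. Put $\fu_i=\n_-\cap s_i\n_-$. This is an ideal
of $\n_-$ complementary to $\C f_i$, and it is generated as a Lie algebra by the
$(\operatorname{ad}f_i)^mf_j$ with $j\ne i$. These elements lift to the standard
generators of the domain of $T_i$, on which $T_i$ specializes at $q=1$ to
$\Ad(\dot s_i^{\pm1})$, the exponent depending on conventions
(\cite[37.2.5, 38.1]{Lu93}). The graded character of $M$ is the pairing with $[M]$
under Lusztig's bilinear form, and $T_i$ preserves this form
(\cite[Proposition 38.2.1]{Lu93}). Hence, for $M\in{}_i\cC$,
\begin{equation}\label{eq:refl}
\chi_{\cS_iM}\bigl(\Ad(\dot s_i)u\bigr)=\pm\chi_M(u)\qquad(u\in U(\fu_i)).
\end{equation}
Here and below, modules are homogeneous and the signs depend only on their weights.

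For $x,y\in\sW$, let $\cC[x,y]$ be the category of modules $M$ with
$\mathrm{W}(M)\subset x\sQ_+$ and $\mathrm{W}^*(M)\subset y\sQ_+$. The next lemma
is also found in \cite{Mu25}.

\begin{lem}\label{lem:refl}
If $s_ix>x$ and $s_iy>y$, then $\cS_i$ restricts to an equivalence
$\cC[s_ix,y]\isoto\cC[x,s_iy]$.
\end{lem}

\begin{proof}
Put $\n(x)=\n_-\cap x\n_+$. By \eqref{eq:PBW} and its mirror image, $M\in\cC[x,y]$
if and only if $\chi_M$ kills $\n(x)U(\n_-)+U(\n_-)\n(y)$. We have
$\n(y)\subset\fu_i$ and $\n(s_iy)=\C f_i\oplus s_i\n(y)$, where
$s_i\n(y)\subset\fu_i$ is stable under $\operatorname{ad}f_i$. The same holds for
$x$. Since $U(\n_-)=\C[f_i]\,U(\fu_i)=U(\fu_i)\,\C[f_i]$, we obtain, for
$M\in{}_i\cC$ and $M'\in\cC_i$,
\begin{align*}
M\in\cC[s_ix,y]&\iff\chi_M\text{ kills }(s_i\n(x))\,U(\fu_i)+U(\fu_i)\,\n(y),\\
M'\in\cC[x,s_iy]&\iff\chi_{M'}\text{ kills }\n(x)\,U(\fu_i)+U(\fu_i)\,(s_i\n(y)).
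\end{align*}
These conditions correspond under \eqref{eq:refl}.
\end{proof}

Let $\psi$ be the involution of $R(\beta)$ which reverses each sequence $\nu$ and
sends $x_j$ to $x_{k+1-j}$ and $\tau_j$ to $-\tau_{k-j}$, where $k$ is the height
of $\beta$. The induced functor $\psi_*$ reverses convolution products and
exchanges $\mathrm{W}$ and $\mathrm{W}^*$. We write $\mathcal T^\rev$ for a
monoidal category $\mathcal T$ with the opposite tensor product. Fix a reduced
expression $v=s_{i_1}\cdots s_{i_\ell}$. By Lemma~\ref{lem:refl}, we have a
monoidal equivalence
\[
\cF=\psi_*\,\cS_{i_\ell}^{-1}\cdots\cS_{i_1}^{-1}\colon\
\cC_{*,v}=\cC[\id,v]\isoto\cC[v^{-1},\id]\isoto(\cC_{*,v^{-1}})^\rev .
\]

\begin{lem}\label{lem:Fchar}
For $X\in\cC_{*,v}$ and $g\in N_-\dot v\cap\dot vN_-$, we have
$\chi_{\cF X}(g^{-1}\dot v)=\pm\chi_X(g\dot v^{-1})$.
\end{lem}

\begin{proof}
Put $X'=\psi_*\cF X$, $m=\dot v^{-1}g$ and $\fu=\n_-\cap v^{-1}\n_-$. Up to sign,
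$\psi_*$ acts on characters by the antipode, so that
$\chi_{\cF X}(m^{-1})=\pm\chi_{X'}(m)$. Iterating \eqref{eq:refl}, we get
$\chi_{X'}(u)=\pm\chi_X(\Ad(\dot v)u)$ for $u\in U(\fu)$. It remains to see that the
components of $\hat m$ lie in $U(\fu)$, and that $\Ad(\dot v)\hat m$ is the series
of $\dot vm\dot v^{-1}=g\dot v^{-1}$.

The series $\hat m$ has constant term $1$, and it is determined recursively by
\[
[h,\hat m]=\hat m\,\bigl(\Ad(m^{-1})h-h\bigr)\qquad(h\in\mathfrak h).
\]
Since $m\in N_-\cap\dot v^{-1}N_-\dot v$, we have $\Ad(m^{-1})h-h\in\fu$. This
gives the first point. Applying $\Ad(\dot v)$ turns these equations into those for
$\dot vm\dot v^{-1}$, which gives the second.
\end{proof}

We write $\mathrm{Q}'$, $\dC'_\mu$ and $\vphi'$ for the counterparts of $\Ql$,
$\dC_\mu$ and $\vphi$ attached to the pair $(w^{-1},v^{-1})$.

\begin{thm}\label{thm:inverse}
There is an equivalence of monoidal categories
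\[
\Psi\colon\tC_{w,v}\isoto\bigl(\tC_{w^{-1},v^{-1}}\bigr)^\rev
\]
such that $\Psi\,\Ql\simeq\mathrm{Q}'\cF$. If $\la$, $\mu$ and $\mu-w\la$ are
dominant, then, up to a grading shift,
$\Psi(\dC_\la)\simeq(\dC'_\mu)^{\circ-1}\circ\dC'_{\mu-w\la}$.
\end{thm}

\begin{proof}
Let $\mathcal Y=N_-\dot v\cap\dot vN_-\cap B\dot wB$. The maps $g\mapsto gB$ and
$g\mapsto g^{-1}B$ are bijections from $\mathcal Y$ onto $\cR_{w,v}$ and
$\cR_{w^{-1},v^{-1}}$. By Theorem~\ref{thm:restriction} and Lemma~\ref{lem:Fchar},
\begin{equation}\label{eq:chiral}
\vphi'_{\mathrm{Q}'\cF X}(g^{-1}B)=\pm\vphi_{\Ql X}(gB)
\qquad(X\in\cC_{*,v},\ g\in\mathcal Y).
\end{equation}
Hence the exact functors $\Ql$ and $\mathrm{Q}'\cF$ kill the same modules. So they
invert the same morphisms. In particular, $\mathrm{Q}'\cF$ inverts every
$\Rl_{\dC_\la}(X)$, and $\Ql\cF^{-1}$ inverts the corresponding morphisms for the
$\dC'_\mu$.

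For $g\in\mathcal Y$, let $h\in H$ be given by $g\in N_+\dot whN_+$. Then
\begin{align*}
\vphi_{\dC_\la}(gB)&=(\dot wu_\la\,|\,gu_\la)=h^\la,\\
\vphi'_{\dC'_\mu}(g^{-1}B)&=\pm(\dot w^{-1}u_\mu\,|\,g^{-1}u_\mu)=\pm h^{-w^{-1}\mu}.
\end{align*}
By \eqref{eq:chiral}, the class of $\mathrm{Q}'\cF(\dC_\la)$ in $K_\C$ is, up to
sign, that of the simple object $(\dC'_\mu)^{\circ-1}\circ\dC'_{\mu-w\la}$. The two
objects are therefore isomorphic up to a shift, and $\mathrm{Q}'\cF(\dC_\la)$ is
invertible. Likewise $\Ql\cF^{-1}(\dC'_\mu)$ is isomorphic to
$\dC_\la^{\circ-1}\circ\dC_{\la-w^{-1}\mu}$ for $\la\gg0$, and so it is invertible.

We now apply Theorem~\ref{thm:known}\,(i), after relabelling the weights of the
second category by $v$. It gives monoidal functors $\Psi$ and $\Psi'$ with
$\Psi\,\Ql\simeq\mathrm{Q}'\cF$ and $\Psi'\,\mathrm{Q}'\simeq\Ql\cF^{-1}$. Then
$\Psi'\Psi\,\Ql\simeq\Ql$ and $\Psi\Psi'\,\mathrm{Q}'\simeq\mathrm{Q}'$. By the
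uniqueness in the universal property, $\Psi$ and $\Psi'$ are quasi-inverse.
\end{proof}

For $v=\id$ we have $\cF=\psi_*$, and we recover the equivalence of \cite{KKOP22}.
In general, \eqref{eq:chiral} says that $\Psi$ categorifies, up to signs, the chiral
map of \cite{GL22} combined with inversion in $G$.

\end{document}
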